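# The Bragg Lattice Has the Widest Polariton Stop Band Among Multiple Quantum Well Structures of Equal Oscillator Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polariton spectrum is studied for multiple quantum well structures with arbitrary positions and radiative rates of the wells. A lower bound on the number of modes in a frequency window is derived without the resonance or two-wave approximation. It implies that no stop band of a periodic, quasiperiodic or random structure is wider, on either side of the exciton frequency, than that of the Bragg lattice with the same mean oscillator strength. This holds for radiative rates up to one sixth of the exciton frequency, and the Bragg lattice is the only periodic structure attaining the total width. For periodic structures with several exciton frequencies, a sharp bound on the sum of the squared widths of all stop bands is obtained.

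## I. Introduction

Excitons in different quantum wells (QW's) are coupled by light. The coupling is especially strong when the period of a multiple quantum well (MQW) structure equals $a=\pi c/\omega_0$, half the wavelength at the exciton frequency $\omega_0$ [1,2]. Deych and Lisyansky [3] showed that a long Bragg structure of this kind has a stop band with edges near $\omega_0\pm\Delta$, where

$$\Delta=\sqrt{2\Gamma_0\omega_0/\pi}\tag{1}$$

and $\Gamma_0$ is the radiative rate of one well. They also found how this band splits when the period is detuned.

Later work extended the calculation to other families of structures. Ivchenko *et al.* [4] treated cells with two wells and found enhanced stop bands. Erementchouk *et al.* [5] treated mirror-symmetric cells, including dielectric contrast. Poddubny *et al.* [6] treated Fibonacci and other aperiodic chains in the two-wave approximation. They obtained edges at distances proportional to $\sqrt{1\pm|f_G|}$ from $\omega_0$, where $f_G$ is the structure factor. This favors the Bragg lattice, but the approximation keeps one diffraction vector and fails near $\omega_0$. Redistributing the couplings was recently shown to widen the reflection window of finite arrays [7], although high reflectance does not imply the absence of modes. To our knowledge, no sharp limit on the stop band that covers all arrangements has been established.

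Related extremal problems have been solved for nonresonant media. Quarter-wave stacks optimize the relative width of the first gap of dielectric multilayers [8]. Extremal eigenvalues are known for potentials of given integral [9], and eigenvalue gaps have been studied under similar constraints [10]. In those problems the coefficients do not depend on frequency. In an MQW structure the effective potential has a pole at $\omega_0$, so the two edges of a gap are governed by different potentials.

The objective of this paper is to find the widest stop band that a given amount of oscillator strength can produce. We show that the exact Bragg half-widths are upper bounds for every arrangement of the wells, and we derive this from an inequality that holds for finite samples.

## II. The polariton spectrum of an arbitrary MQW structure

We use the model in which the gaps of Ref. [3] were found: normal propagation, a uniform background and no homogeneous broadening. In units where the speed of light in the background is $c=1$, the field obeys

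$$E''+\omega^2E=\omega\,p(\omega)\,m(z)E,\qquad p(\omega)=\frac{\omega}{\omega^2-\omega_0^2},\qquad m(z)=4\sum_j\Gamma_j\delta(z-z_j).\tag{2}$$

The positions $z_j$ and the rates $\Gamma_j>0$ are arbitrary. In Secs. II–IV, $m$ may also contain a nonnegative continuous part, which describes thick layers with local response. For a sample $0<z<L$ we define

$$M=\int_0^L m\,dz,\qquad \Gamma=\frac{aM}{4L},\qquad a=\frac{\pi}{\omega_0}.\tag{3}$$

Thus $\Gamma$ is the total radiative rate per half wavelength, and $\Gamma=\Gamma_0$ for the Bragg lattice. For an infinite structure, $\Gamma$ denotes the limit as $L\to\infty$, which is assumed to exist.

The dispersion equation of the Bragg lattice is $\cos Qa=\cos\omega a+2\Gamma p\sin\omega a$ [3]. With $y=\pi(\omega-\omega_0)/2\omega_0$ it becomes

$$-\cos Qa=1+2\sin^2y\,(2\Gamma p\cot y-1).$$

The exact stop band is therefore $(\omega_0-W_-,\,\omega_0+W_+)$, where $W_\pm$ solve $\Gamma_\pm(W_\pm)=\Gamma$ and

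$$\Gamma_\pm(W)=\frac{\tan\xi_0}{2|p(\omega_0\pm W)|}=\frac{W(2\omega_0\pm W)}{2(\omega_0\pm W)}\tan\xi_0,\qquad \xi_0=\frac{\pi W}{2\omega_0}.\tag{4}$$

Both functions increase from $0$ to $\infty$ on $0<W<\omega_0$. At weak coupling $W_\pm=\Delta\pm\Delta^2/4\omega_0+O(\Delta^3/\omega_0^2)$, where $\Delta$ is given by Eq. (1) with $\Gamma_0$ replaced by $\Gamma$.

To count the modes of a general sample, we impose $E(0)=E(L)=0$ and introduce the Prüfer phase by $E=R\sin\phi$, $E'=\omega R\cos\phi$. It satisfies

$$\phi'=\omega-p\,m\sin^2\phi,\qquad \phi(0)=0.\tag{5}$$

A thin well is crossed by solving $d\phi/d\mu=-p\sin^2\phi$ over $0\le\mu\le4\Gamma_j$. All differential relations below are understood in this sense.

Since $dp/d\omega<0$, the phase $\phi(L,\omega)$ increases with $\omega$ on each side of $\omega_0$. Modes occur when it is a multiple of $\pi$. Let $[\omega_1,\omega_2]$ be a window of positive frequencies that does not contain $\omega_0$, and let $W=\omega_2-\omega_1$. The number $\mathcal N$ of modes in the window is the number of multiples of $\pi$ in $[\phi(L,\omega_1),\phi(L,\omega_2)]$.

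We call an open interval a *stop band* of an infinite structure if $\mathcal N=o(L)$ for every such window inside it. This allows dark excitons at $\omega_0$ and a vanishing density of defect modes. In a periodic structure $\phi(L)/L$ tends to the real part of the Bloch wave number in the extended zone scheme, so the definition gives the usual gaps.

**Main inequality.** *For every sample,*

$$\boxed{\;\mathcal N+1\ \ge\ \frac{L}{\pi a}\,\sin\!\left(\frac{\pi W}{\omega_0}\right)\left[1-\frac{\Gamma}{\Gamma_\pm(W)}\right]\;}\tag{6}$$

*The lower sign applies to any window below $\omega_0$. The upper sign applies to any window above $\omega_0$ with $W\le\omega_0/3$.*

Equation (6) is proved in Secs. III and IV. It has the following consequence.

**Optimality of the Bragg lattice.** *Let $\Gamma\le\omega_0/6$. In any structure, a stop band below $\omega_0$ has width at most $W_-$, and a stop band above $\omega_0$ has width at most $W_+$. Hence a stop band containing $\omega_0$ lies inside the Bragg stop band. Two stop bands on opposite sides of $\omega_0$ have total width at most $W_-+W_+$. The only periodic structure attaining this total is the Bragg lattice of identical thin wells.*

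Indeed, $\Gamma_+(\omega_0/3)=7\omega_0/(24\sqrt3)>\omega_0/6$, so $W_+<\omega_0/3$. A stop band wider than $W_\pm$ would contain an admissible window with $\Gamma_\pm(W)>\Gamma$. By Eq. (6), $\mathcal N$ would then grow linearly with $L$, which is a contradiction. The statement below $\omega_0$ needs no restriction on $\Gamma$. Uniqueness is proved in Sec. III.

The number of modes in Eq. (6) is also nearly optimal. For $\Gamma<\Gamma_\pm(W)$, fill a fraction $\Gamma/\Gamma_\pm(W)$ of the sample with a Bragg lattice of rate $\Gamma_\pm(W)$, and leave the rest empty. Between $\omega_0$ and $\omega_0\pm W$, the phase gained in the lattice is $\pi$ per period, up to a bounded total error. This interval therefore holds at most

$$\frac{WL}{\pi}\left[1-\frac{\Gamma}{\Gamma_\pm(W)}\right]+O(1)$$

modes. The leading term differs from the right side of Eq. (6) only by the factor $\sin2\xi_0/2\xi_0=1-O(W^2/\omega_0^2)$.

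## III. Stop bands below the exciton resonance

Let $\omega_2<\omega_0$, and put $q=|p(\omega_1)|$. Here $p<0$, so $\phi'\ge\omega$ and $\phi(L,\omega_2)\ge\omega_2L$. Let $n=\lfloor\phi(L,\omega_1)/\pi\rfloor$ be the number of complete intervals between zeros of the field at $\omega_1$. Then

$$\mathcal N+1\ge\frac{\omega_2L}{\pi}-n.\tag{7}$$

Consider one such interval $I$. It has length $\ell\le\pi/\omega_1$, and we denote the integral of $m$ over its interior by $M_I$. We need the classical Lyapunov-type inequality (see Ref. [9])

$$qM_I\ge2\cot(\omega_1\ell/2),\tag{8}$$

and recall its proof because the case of equality matters. Let $|E|$ reach its maximum $E_*$ at a point dividing $I$ into parts of lengths $\ell'$ and $\ell''$. Multiplying Eq. (2) by $E$ and integrating gives

$$\omega_1qM_IE_*^2\ \ge\ \int_I(E'^2-\omega_1^2E^2)\,dz\ \ge\ \omega_1E_*^2(\cot\omega_1\ell'+\cot\omega_1\ell'').$$

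The second step holds because each part is shorter than $\pi/\omega_1$, so a sinusoid minimizes the integral for given end values. The sum of the cotangents is at least $2\cot(\omega_1\ell/2)$, which proves Eq. (8). For $\ell<\pi/\omega_1$, equality requires a single thin well at the center of $I$.

The function $2\cot(x/2)$ is strictly convex on $0<x\le\pi$. Bounding it by its tangent at $x=\pi-2\xi_0$, we find

$$qM_I\cos^2\xi_0\ge\pi-\sigma-\omega_1\ell,\qquad \sigma=2\xi_0-\sin2\xi_0\in(0,\pi).$$

Summation over the $n$ intervals gives

$$qM\cos^2\xi_0\ge n(\pi-\sigma)-\omega_1L.\tag{9}$$

Eliminating $n$ between Eqs. (7) and (9), we obtain

$$(\pi-\sigma)(\mathcal N+1)\ge L\left(W-\frac{\sigma\omega_2}{\pi}\right)-qM\cos^2\xi_0.$$

Now $\omega_2\le\omega_0$ and $q\le|p(\omega_0-W)|$. Together with Eqs. (3) and (4), these imply

$$L\left(W-\frac{\sigma\omega_2}{\pi}\right)\ge\frac La\sin2\xi_0,\qquad qM\cos^2\xi_0\le\frac{\Gamma}{\Gamma_-(W)}\,\frac La\sin2\xi_0.\tag{10}$$

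Since $\pi-\sigma<\pi$, Eq. (6) follows with the lower sign.

For uniqueness, suppose that a structure with period $D$ has a stop band $(\omega_1,\omega_2)$ with $\omega_2\le\omega_0$ and width $W=W_-$. The band cannot be extended, so $\omega_1$ is a band edge and supports a real solution of period $L=2D$. The wave number is constant across the gap and is at least $\omega_2$. Hence this solution has $n\ge\omega_2L/\pi$ nodal intervals per period.

Apply Eq. (9) to these intervals and use Eq. (10) with $\Gamma=\Gamma_-(W)$:

$$\frac La\sin2\xi_0\ \ge\ qM\cos^2\xi_0\ \ge\ L\left(W-\frac{\sigma\omega_2}{\pi}\right)\ \ge\ \frac La\sin2\xi_0 .$$

Every step must be an equality. Thus $\omega_2=\omega_0$, and strict convexity gives $\omega_1\ell=\pi-2\xi_0$, that is, $\ell=a$ for every interval. There is no material at the nodes, and equality in Eq. (8) places identical thin wells at the centers. This is the Bragg lattice.

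## IV. Stop bands above the exciton resonance

Above $\omega_0$ the wells are repulsive, and we must follow the fields at both ends of the window together. Let $\phi$ and $\theta$ be the phases at $\omega_1$ and $\omega_2$, and put $p_i=p(\omega_i)$. We use the notation

$$\Lambda=\frac{p_1}{p_2}>1,\qquad r=\frac{\omega_2}{\omega_1},\qquad \xi=\frac{\pi}{2}(r-1),\qquad \tau=\frac2\pi(\tan\xi-\xi).$$

For now we assume only that $r<2$ and $\tau<1$. As in the verification method of optimal control, we construct a function of the two phases that grows steadily in the barriers and that the wells can reduce only at a limited rate.

The right side of Eq. (5) is larger at $\omega_2$ than at $\omega_1$, for every value of the phase. By the comparison theorem, the integer $k=\lfloor(\theta-\phi)/\pi\rfloor$ never decreases. It starts at zero and ends at a value no greater than $\mathcal N$. The sample thus splits into at most $\mathcal N+1$ stretches of constant $k$. On each stretch we subtract $k\pi$ from $\theta$, so that

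$$0\le\theta-\phi\le\pi.\tag{11}$$

The combination $X=\theta-r\phi$ is constant in the barriers. Let $\delta(X)\in[0,\xi]$ be the distance from $X$ to the nearest point $\pi/2+2\xi j$ with integer $j$, and set $f(X)=\tan^2\delta(X)$. This function has period $2\xi$ and mean value

$$\bar f=\frac{\tan\xi}{\xi}-1,\qquad (r-1)\bar f=\tau .$$

Let $F$ be a periodic primitive of $f-\bar f$. Its maximum and minimum differ by at most $2\xi\bar f\le\pi\bar f$. Define

$$G=b\,(\theta-\phi)+\beta F(X),\qquad b=1+\beta\bar f,\qquad \beta=\frac{K}{1+K},\qquad K=\frac{\Lambda(1-\tau)\cos^2\xi}{r^2}.\tag{12}$$

Then $\partial G/\partial\theta=1+\beta f$ and $\partial G/\partial\phi=-(1-\beta\tau+\beta rf)$, and Eq. (5) gives

$$G'=bW-p_2m\left[(1+\beta f)\sin^2\theta-\Lambda(1-\beta\tau+\beta rf)\sin^2\phi\right].\tag{13}$$

We claim that the square bracket never exceeds 1. Since $1-\beta\tau+\beta rf\ge1-\tau$, it suffices to prove

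$$\beta f\sin^2\theta\le\cos^2\theta+\Lambda(1-\tau)\sin^2\phi.\tag{14}$$

Write $\theta=\pi/2+j\pi+t$ with integer $j$ and $|t|\le\pi/2$, and put $\psi=\phi-j\pi$. If $|t|\ge\delta$, then $f\cos^2t\le\sin^2t$ and Eq. (14) holds.

Suppose that $|t|<\delta$. Since $X=\pi/2-2\xi j+t-r\psi$, we have $\delta\le|t|+r|\psi|$. Equation (11) gives $|\psi|\le\pi/2+|t|\le\pi-(\delta-|t|)$. These two bounds and the concavity of the sine imply

$$|\sin\phi|\ge\sin\frac{\delta-|t|}{r}\ge\frac{\sin(\delta-|t|)}{r}.$$

Put $u=\tan|t|$ and $v=\tan\delta$, so that $\sin(\delta-|t|)=(v-u)\cos\delta\cos t$. Because $\delta\le\xi$, the right side of Eq. (14), divided by $\cos^2t=\sin^2\theta$, is at least

$$u^2+K(v-u)^2\ge\frac{K}{1+K}\,v^2=\beta f.$$

This proves Eq. (14).

Consequently $G'\ge bW-p_2m$. By Eq. (11), the increase of $G$ over one stretch is at most $\pi b+\pi\beta\bar f\le\pi b^2$. Integration over all stretches gives $\pi b^2(\mathcal N+1)\ge bWL-p_2M$, or

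$$\mathcal N+1\ge\frac{WL}{\pi b}\left[1-\frac{\Gamma}{\tilde\Gamma}\right],\qquad \tilde\Gamma=\frac{b\,\xi_0}{2p_2}.\tag{15}$$

It remains to show that $\tilde\Gamma\ge\Gamma_+(W)$ when $W\le\omega_0/3$. For this estimate we set $\omega_0=1$ and introduce

$$\eta=\omega_1-1,\qquad h(x)=\frac{\tan x}{x},\qquad P(x)=\frac1{p(1+x)}=1+x-\frac1{1+x}.$$

Then $P(0)=0$, $1\le P'\le2$, $\Lambda=P(W+\eta)/P(\eta)$ and $\xi=\xi_0/(1+\eta)$. The required inequality is $bP(W+\eta)\ge h(\xi_0)P(W)$.

For $W\le1/3$ we have $\xi\le\xi_0\le\pi/6$ and $r\le4/3$. Hence $\bar f<0.103$, $\tau<0.035$ and $K>0.4\Lambda$, so that $1-\beta<2.5/\Lambda$. Using $b=h(\xi)-(1-\beta)\bar f$, we find

$$bP(W+\eta)\ge h(\xi)P(W+\eta)-2.5\,\bar fP(\eta)\ge h(\xi)P(W)+(1-5\bar f)\,\eta .$$

The Taylor coefficients of $h$ are nonnegative, so $h$ is convex and $xh'(x)$ is increasing. Since $\xi_0-\xi\le\eta\xi_0$,

$$h(\xi_0)-h(\xi)\le\eta\,\xi_0h'(\xi_0)\le\eta\left(\frac43-\frac{2\sqrt3}{\pi}\right)<0.231\,\eta .$$

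With $P(W)\le7/12$, this yields

$$bP(W+\eta)\ge h(\xi_0)P(W)+(1-0.515-0.135)\,\eta\ \ge\ h(\xi_0)P(W).$$

Finally, $b\le h(\xi_0)\le2\xi_0/\sin2\xi_0$. Equation (15) therefore implies Eq. (6) with the upper sign when $\Gamma<\Gamma_+(W)$. Otherwise Eq. (6) is trivial. The proof is complete.

Some restriction on the coupling is necessary. For stop bands that begin at $\omega_0$ it can be found exactly. Let $\xi_*\approx1.228$ be the root of $\tan\xi_*=\xi_*+\pi/2$ in $(0,\pi/2)$, and define

$$W_*=\frac{2\xi_*\omega_0}{\pi}\approx0.78\,\omega_0,\qquad \Gamma_*=\Gamma_+(W_*)\approx1.71\,\omega_0 .\tag{16}$$

For $W<W_*$ the condition $\tau<1$ holds, and we may let $\omega_1\to\omega_0$ in Eq. (15). Then $\Lambda\to\infty$, $\beta\to1$ and $\tilde\Gamma\to\Gamma_+(W)$. Hence, for all $\Gamma<\Gamma_*$, no stop band beginning at $\omega_0$ extends beyond $\omega_0+W_+$.

A uniform medium, on the other hand, has the stop band $\omega_0^2<\omega^2<\omega_0^2+4\Gamma\omega_0/\pi$. To reach $\omega_0+W$ it needs the rate $\Gamma_+(W)(\xi_0+\pi/2)/\tan\xi_0$, which is smaller than $\Gamma_+(W)$ precisely when $W>W_*$. The Bragg lattice therefore ceases to be optimal at $\Gamma=\Gamma_*$.

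Semiconductor structures are far below these limits. For the parameters of Ref. [6], $\hbar\omega_0=1.533$ eV and $\hbar\Gamma_0=50\ \mu$eV, one has $\Gamma_0/\omega_0\approx3\times10^{-5}$ and $\hbar\Delta\approx7.0$ meV. With one such well per half wavelength on average, no arrangement has a stop band wider than about 7.0 meV on either side of the resonance. By Eq. (6), every sample with $L\ge150a$ has a mode in each 14 meV window that lies on one side of $\omega_0$.

## V. Periodic structures with several exciton frequencies

Now let each well have its own frequency $\omega_j>0$, and let a cell of length $D$ contain finitely many thin wells. The half-trace $T(\omega)=\cos QD$ of the transfer matrix is even, meromorphic, and real on the real axis. Here a stop band is an interval on which $|T|>1$, with poles allowed. We show that the widths $W_g$ of all stop bands at positive frequencies satisfy

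$$\sum_gW_g^2\le\frac{8}{D}\sum_{j\in\text{cell}}\Gamma_j .\tag{17}$$

The argument adapts the quasimomentum method that gives the analogous estimate for Hill and Dirac operators [11]. The additional point is that the exciton poles enter with a favorable sign. A related sum rule for the attenuation was given in Ref. [12].

Let $\kappa(\omega)=D^{-1}\ln|T+\sqrt{T^2-1}|\ge0$, where the multiplier of larger modulus is taken. This function is harmonic wherever $T$ is finite and outside $[-1,1]$. At a pole of $T$ it tends to $+\infty$ and is superharmonic.

For $\operatorname{Im}\omega>0$ there is no Bloch solution with real $Q$. Such a solution would satisfy

$$\omega\int_{\rm cell}|E|^2dz-\frac1\omega\int_{\rm cell}|E'|^2dz+\sum_j\frac{4\Gamma_j\omega}{\omega_j^2-\omega^2}|E(z_j)|^2=0,$$

whereas the left side has a positive imaginary part. Thus $\kappa$ is positive and harmonic in the upper half-plane, and it has the Poisson representation

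$$\kappa(x+iy)=Ay+\frac y\pi\int\frac{d\nu(t)}{(t-x)^2+y^2},\qquad d\nu(t)\ge\kappa(t)\,dt .$$

At $\omega=iy$, each well multiplies the growing wave by $1+2\Gamma_jy/(y^2+\omega_j^2)$. Multiple reflections between distinct positions are exponentially small as $y\to\infty$. Therefore

$$\kappa(iy)=y+\frac{2}{Dy}\sum_j\Gamma_j+O(y^{-2}).$$

It follows that $A=1$ and $\int d\nu=2\pi\sum_j\Gamma_j/D$. By the symmetries of $T$,

$$\kappa\ge|\operatorname{Im}\omega|,\qquad \int_0^\infty\kappa\,d\omega\le\frac\pi D\sum_j\Gamma_j .\tag{18}$$

For a stop band $(\omega_1,\omega_2)$ of width $W$, consider the complex plane cut along the real axis outside this band. In that domain the function

$$s(\omega)=\operatorname{Re}\sqrt{(\omega-\omega_1)(\omega_2-\omega)}$$

is harmonic, vanishes on the cuts, and is at most $|\operatorname{Im}\omega|+W/2$. Hence $\kappa-s$ is superharmonic and bounded below, with nonnegative limits at all finite boundary points. The extended minimum principle [13] permits the single exceptional boundary point at infinity and gives $\kappa\ge s$.

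The band thus contributes at least the area of a semicircle, $\pi W^2/8$, to the integral in Eq. (18). Summation over the bands proves Eq. (17).

For the Bragg lattice the right side of Eq. (17) equals $(2\Delta)^2$. Its main stop band alone contributes $(2\Delta)^2[1+O(\Gamma_0/\omega_0)]$, so the constant 8 cannot be reduced. In particular, $n$ wells of rate $\Gamma_0$ per half wavelength cannot give a stop band wider than $2\sqrt n\,\Delta$, whatever their positions and frequencies. In a uniform background, the enhancement obtainable with compound cells [4] is therefore limited by the added oscillator strength.

In conclusion, the stop band found in Ref. [3] for one particular lattice is the optimum over all arrangements of wells with a common exciton frequency and the same mean oscillator strength. Equation (6) gives the corresponding restriction for finite samples. Equation (17) shows that, in periodic structures, different exciton frequencies cannot improve the leading-order width $2\Delta$. Homogeneous broadening and dielectric contrast were not included. For $\Gamma>\omega_0/6$, the optimal width of upper stop bands detached from $\omega_0$ remains undetermined.
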